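# Simulation of Sticker Polymers with a Loop-Number Ensemble: Rigorous Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-overlap ensemble for lattice polymers with a proven relaxation time is proposed. It penalizes the number of disjoint loops rather than the number of overlaps. Single-bead moves then relax it in a time polynomial in the chain length N and in the inverse penalty factor. The ensemble is applied to HP chains with a fixed number of stickers. The sequence is arbitrary in d ≥ 3, and on the square lattice it belongs to the family of the 8-sticker benchmark of Iba, Chikenji and Kikuchi. Every nonempty energy level is shown to contain at least μ^N exp(−C log⁶N) conformations, where μ is the connective constant. With known bounds on the number of self-avoiding walks, this gives canonical averages at all temperatures in time exp(N^{o(1)}) in d = 2, exp(O(N^{2/5} log N)) in d = 3, and quasi-polynomial time in d ≥ 5. Some restriction is necessary in the plane, where four stickers can make flat-histogram simulations exponentially slow.

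---

Excluded volume is a main source of slow relaxation in simulations of lattice polymers. Local moves that respect it and conserve the chain length are not even ergodic [1]. Iba, Chikenji and Kikuchi [2] introduced the multi-self-overlap ensemble, which admits overlapping conformations with learned weights. They found numerically that it relaxes much faster than the multicanonical ensemble for a chain of 56 monomers with eight stickers. They gave no bound on the relaxation time, so it remained unclear how the cost grows with the length and for which sequences the method can work.

In this letter, we modify the ensemble so that these questions can be answered by proofs. We bound the relaxation time, and then show that no energy level of a sticker polymer is too rare to be found. No simulations are reported.

A conformation Γ of N bonds on Z^d, d ≥ 2, is a word of N unit steps. A *factor* is a string of consecutive steps, and a *loop* is a nonempty factor with zero sum. Let c_n count the n-step words without loops, that is, the self-avoiding walks. Put μ = lim c_n^{1/n}, so that c_n ≥ μ^n. Throughout, Q ≥ 1 is any number such that

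$$c_n\le Q\mu^n\qquad(n\le N).\tag{1}$$

In the multicanonical ensemble, the weight depends on the energy E. In Ref. [2] it depends on E and on V = Σ(n_i − 1)², where the n_i are the occupation numbers of the visited sites. We replace V by the *loop number* K(Γ), the largest number of loops no two of which share a step. At most one of these loops can straddle a given junction, so

$$K(u)+K(v)\le K(uv)\le K(u)+K(v)+1.\tag{2}$$

The upper bound has no analogue for V. The loop-number ensemble has the weights

$$W(\Gamma)=\begin{cases}h(E(\Gamma)),&K(\Gamma)=0,\\ \lambda^{K(\Gamma)},&K(\Gamma)\ge1,\end{cases}\tag{3}$$

with 0 < λ ≤ 1 and 1 ≤ h ≤ h_max. As in Ref. [2], canonical averages are taken over the self-avoiding samples, reweighted by e^{−βE}/h(E).

Before giving the results, we mention related works. Ref. [2] was followed by its application to lattice proteins [3], by multicanonical chain growth [4], and by Wang–Landau sampling with pull and rebridging moves [5]. The evidence for the efficiency of these methods is numerical. The best worst-case bound that we know for HP ground states is exp(O(N^{1−1/d} log N)), obtained for all sequences by geometric separators [6]. For walks without interaction, Randall and Sinclair [7] gave a variable-length sampler that is polynomial if Q is. Polymer networks of fixed topology have been studied rigorously at the level of growth constants [8], and power-law corrections are predicted [9]. For planar bridges and polygons, Lu [10] recently bounded the correction by exp(N^{o(1)}).

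We now specialize to the HP model, in which −E is the number of pairs of H monomers ("stickers") that are lattice neighbours but not consecutive. Let Ω(E) count the self-avoiding conformations of energy E. We fix the number k of stickers and consider two classes:

- **(A)** d ≥ 3, and any sequence with k stickers;
- **(B)** d = 2, and the sequences P^a(HP^{2a})^{k−1}HP^a with a ≥ 1 and k divisible by 4.

The benchmark of Ref. [2] is (B) with k = 8 and a = 3. Constants may depend on d and k.

Only two elementary moves are needed, and each displaces one bead. The first exchanges two consecutive steps, which is a one-bead flip or a jackknife. The second replaces the first step. Each exchange and each replacement is proposed with probability 1/[2(N + 2d)] and accepted by the Metropolis rule. The relaxation time τ is the inverse spectral gap.

We first show that the ensemble relaxes quickly and contains enough self-avoiding conformations.

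**Theorem 1.** *For every sequence and every d,*

$$\tau\le 4dN^3(N+2d)\,\lambda^{-4}h_{\max}.\tag{4}$$

*If λ = 1/(4dNQ²), the self-avoiding conformations have probability at least 1/2.*

*Proof.* Let h = 1, and let Z_n be the total weight of the n-step words. By (2), λZ_tZ_{N−t} ≤ Z_N and Z_{n+1} ≤ 2dZ_n.

We use canonical paths [11] that imitate reptation. To pass from a word u to a word v, at stage t = 1, …, N replace the first step by v_t and carry it to the other end by exchanges. The path has at most N² moves.

Every word in stage t is xy with one step inserted, where x = u_{t+1}…u_N and y = v_1…v_{t−1}. By (2), its weight is at least λ³W(x)W(y). Each transition in this stage therefore carries an equilibrium flux of at least

$$\frac{\lambda^3W(x)W(y)}{2(N+2d)Z_N}.$$

The transition and t determine x and y. The pairs (u, v) that use it at stage t have total probability at most

$$\frac{W(x)W(y)Z_tZ_{N-t+1}}{Z_N^2}\le\frac{2d\,W(x)W(y)}{\lambda Z_N}.$$

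The relaxation time is at most the path length times the largest ratio of load to flux [11]. Summing over t gives (4) for h = 1. A general h does not decrease the unnormalized Dirichlet form, and it multiplies the unnormalized variance by at most h_max.

For the second claim, read a word until a loop closes, cut out the closing step, and start afresh. This greedy procedure makes exactly K cuts. By (1), at most Q(2dNQ)^j c_N words have K = j. The total weight of the words with K ≥ 1 is thus at most c_N Q Σ_{j≥1}(2Q)^{−j} ≤ c_N. ∎

Next we consider the sticker polymers. The main estimate is the following.

**Theorem 2.** *In classes (A) and (B), every nonempty energy level satisfies*

$$\Omega(E)\ge\mu^N\exp(-C\log^6N)\qquad(N\ge2).\tag{5}$$

**Corollary.** *Let 𝒜 be an observable with |𝒜| ≤ 1, and let 0 < ε < 1. From any initial conformation, a run of*

$$\varepsilon^{-2}Q^9\exp(C\log^6N)\tag{6}$$

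*moves gives, with probability at least 3/4, every Ω(E)/c_N within relative error ε, and ⟨𝒜⟩_β within ε for all β simultaneously.*

*Proof of the corollary.* Take h = 1 and λ = 1/(4dNQ²), so that τ = O(N⁸Q⁸). Every word has probability at least (λ/2d)^N. Hence O(τN log(2d/λ)) moves bring the chain within total variation 1/8 of equilibrium.

By Theorems 1 and 2, the self-avoiding conformations of a nonempty level have probability p_E ≥ (2Q)^{−1}exp(−C log⁶N). Over T stationary moves, the averages of their indicator, and of 𝒜 times that indicator, have variance at most 2τp_E/T. There are at most dk + 1 levels. For T as in (6), Chebyshev's inequality makes all these errors smaller than εp_E/4 with probability at least 7/8. Reweighting gives both claims. ∎

The reciprocals of the measured fractions serve as weights h. They flatten the energy histogram up to a constant factor, and (4) then gives τ ≤ Q⁹exp(C log⁶N). Known bounds on c_n turn (6) into the following costs at fixed ε.

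| d | Known bound on log(c_n/μ^n) | Logarithm of the cost (6) | Logarithm of the cost in Ref. [6] |
|---|---|---|---|
| 2 | exp(C√log n) [10] | N^{o(1)} | O(N^{1/2} log N) |
| 3 | Cn^{2/5} log n [12] | O(N^{2/5} log N) | O(N^{2/3} log N) |
| 4 | Cn^{1/3} log n [12] | O(N^{1/3} log N) | O(N^{3/4} log N) |
| ≥ 5 | C [13] | O(log⁶N) | O(N^{1−1/d} log N) |

The preprint [10] is used only in the first row.

Let us turn to the proof of Theorem 2. The idea is to cut walks into a few pieces and reassemble them along prescribed routes, which loses little entropy.

Write |·| for the maximum norm and ‖·‖ for the ℓ¹ norm. A *bridge* is a self-avoiding walk from the origin with 0 < x_1(t) ≤ x_1(n) for 1 ≤ t ≤ n. Its *span* is x_1(n). Bridges concatenate to bridges. If b_n counts them, then F(n) = log(μ^n/b_n) is nonnegative, subadditive and O(√n) [14].

An *operation* on a list of words cuts a word, joins two, reverses one, applies a lattice symmetry to one, or adds a step. Steps are never discarded. After q operations on n steps, the input can be recovered from the output and a *record* that takes at most (n + q)^{Cq} values.

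A *ring* is a nonempty word, read cyclically, in which no proper factor is a loop. Bridges and polygons are rings, including the two-step polygon. Let σ be the sum of a ring, and let D be the set of sums of its cyclic factors, including 0 and σ. Taking complements shows that D = σ − D. The *size* of the ring is δ = max{|v| : v ∈ D}. A ring of n steps has δ ≤ n ≤ (δ + 1)^d.

For a power of two s ≥ 16, an *s-block* is a bridge of span at least s/8 that is confined to |x| ≤ s.

**Lemma 1.** *Consider a ring of n steps and size δ.*

*(a) O(1) operations turn it into at most two bridges confined to |x| ≤ δ + 1, one of which has span δ + 1.*

*(b) If δ ≥ 16, then O(1) operations turn it into two rings of total length n + 2, each of size at least δ/8.*

*(c) If s ≤ δ, then O(log n) operations turn it into bridges, one of which is an s-block of at most n + 1 steps.*

*Proof.* (a) Choose a coordinate x that attains δ, oriented so that its total increment is nonnegative. Extend the walk periodically. Choose times i ≤ j < i + n that maximize the descent x(i) − x(j). By maximality, on each of [i, j] and [j, i + n] the coordinate stays between its end values.

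The second piece is the complement of the largest descent, so it has the largest ascent, which equals δ. Both pieces are self-avoiding. Orient each nonempty piece along e_1 and prepend the step e_1.

(b) We first find v ∉ D and a unit step e such that v − e ∈ D and |v|, |σ − v| ≥ δ/8.

- If |σ| ≤ δ/2, step outward from a point of D of norm δ.
- Otherwise, choose i with |σ_i| = |σ|. Some prefix has i-th coordinate ⌊σ_i/2⌋. From its sum, move perpendicular to e_i until first leaving D.

Cut the ring into a factor u with sum v − e and its complement u′. Both have nonzero sums, so both are nonempty and proper. A nonempty cyclic factor of ue is either a factor of u, or has sum v − w with w ∈ D. Neither is a loop, so ue is a ring. Since σ − v ∉ D, the word u′(−e) is also a ring. Their sums are v and σ − v, which gives the size bounds.

(c) Apply (b) repeatedly to the shorter ring, until its size first drops below s. Each application multiplies its length by at most 9/16. The final size lies in [s/8, s). Apply (a) to all the rings. ∎

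A *wire* of span r is a bridge from 0 to re_1 inside the double cone

$$\|x_\perp\|\le\tfrac12\min(x_1,\,r-x_1).\tag{7}$$

Call a rectilinear path *monotone* if each coordinate is monotone along it. Replacing its segments by wires gives a self-avoiding walk. Indeed, a suitable function Σ ±x_i increases along the path. By (7), its values on each wire lie strictly between those at the tips, except at the tips themselves.

**Lemma 2.** *Let S ≥ 16 be a power of two, and let r = O(S). A wire of span r can be assembled from O(1) single steps and O(1) pairs of s-blocks for each s ≤ S. Any pairs will do, provided that the two blocks of a pair have the same end point. The wire stays within distance 2S of its axis.*

*Proof.* Join a block to the image of its partner under x_⊥ → −x_⊥. The resulting *mirror pair* ends on the axis, has span between s/4 and 2s, and satisfies |x_⊥| ≤ 2s.

At the current point of the axis, put ρ = min(x_1, r − x_1). Append a mirror pair with the largest s ≤ min(S, ρ/16d), or the step e_1 if there is no such s. Such a pair has ‖x_⊥‖ ≤ ρ/8 and stays at axial distance at least ρ/2 from both tips, so (7) holds. A value s < S is used only while 16ds ≤ ρ < 32ds, and hence O(1) times. The value S is used at most 4r/S times. ∎

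**Lemma 3.** *F(n) ≤ C log⁴n for n ≥ 2.*

*Proof.* We show that for every large n there is an m with

$$\frac n{50}\le m\le0.95n,\qquad \frac{F(m)}m\le\frac{F(n)}n+\frac{C\log^3n}{n}.\tag{8}$$

*Collecting blocks.* Split an n-step bridge by Lemma 1(b). Set the shorter ring aside, and continue with the longer one, the *core*. Put T = A⌈log₂n⌉, with A a large constant. Stop when the core has at most 0.9n steps, or when its size has visited one dyadic interval [Δ, 2Δ) a total of T + 1 times. This takes O(log²n) splits. They are all allowed, because a core longer than 0.9n has size at least cn^{1/d}.

In the first case, Lemma 1(a) turns everything into bridges of at most 0.9n + 1 steps.

Otherwise, the rings set aside have total length at most 0.1n + O(log²n), and T of them have size at least S = Δ/8. By Lemma 1(c), they supply A blocks for each s ≤ S. Turn the other rings into bridges. Let B be the longest bridge obtained from the core. It lies in |x| ≤ 2Δ.

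At least b_n exp(−C log³n) input bridges share the same case, record, Δ and block end points. Take any ordered pair of them. Their blocks come in the pairs required by Lemma 2. If A is large enough, they suffice for the bounded number of wires used below. The total length of all these wires is at most 0.2n + O(log²n). In the second case, we treat each of the two bridges B as follows.

*Closing.* From the end of B, increase x_1 to 4Δ, increase x_2 to 4Δ, and bring x_3, …, x_d to zero in turn. Then decrease x_1 to −4Δ, decrease x_2 to zero, and return to the origin. Replace the segments by wires, each of which stays within Δ/4 of its axis.

The first and last wires are separated from each other, and from B, by the coordinate x_1. The other segments are at distance at least 2Δ from B. Any other two segments either belong to a common monotone part of the path or are at least 2Δ apart. We therefore obtain a polygon Π, of length p say.

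*Cutting.* We use an argument of Sperner type. Divide Π into three nearly equal arcs, coloured 0, 1, 2. Give every lattice site the colour of an ℓ¹-nearest vertex of Π.

Some plaquette carries all three colours. To see this, assign to each directed bond its colour difference modulo 3, taken in {−1, 0, 1}. The sum around a plaquette with at most two colours is zero. If this held for all plaquettes, the sum around Π would vanish, but it equals 3.

Let c be a corner of such a plaquette, and let ρ be its ℓ¹ distance from Π. Each arc has a vertex within ρ + 4 of c. Two of these vertices, a and b, cut Π into paths of length at most 2p/3 + 2.

Let y be the coordinatewise median of a, b and c. Join a to y, and y to b, by at most d segments each, forming a monotone path. Along both a → y and b → y, every unit step approaches c. By (7), a wire point at axial path distance t from a or b, on the respective part, is within

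$$\rho+4-t+t/2$$

of c. For t > 8 it cannot lie on Π.

Close each of the two paths with wires along this route. Each resulting closed walk has O(1) repeated sites. Cutting at these sites gives O(1) polygons, each of length at most

$$2n/3+0.2n+O(\log^2n)\le0.9n.$$

Turn them into bridges by Lemma 1(a).

*Counting.* In both cases, O(log²n) operations have turned the two input bridges into bridges of at most 0.9n + 1 steps. Join the short ones so that all the lengths m_i lie in [n/50, 0.95n]. Recovery from the record gives

$$b_n^2\le e^{C\log^3n}\prod_i b_{m_i}$$

for some such list with 2n ≤ Σm_i ≤ 2n + O(log²n). Thus ΣF(m_i) ≤ 2F(n) + C log³n, and one of the m_i satisfies (8).

Given a large ℓ, choose n > ℓ with F(n)/n ≤ 1/ℓ. Iterate (8) until the length is at most ℓ. The lengths decrease geometrically, so the errors sum to O(ℓ^{−1}log³ℓ). Hence some m ∈ [ℓ/50, ℓ] has F(m) ≤ C log³ℓ. Subtracting such lengths greedily writes any n as a sum of O(log n) of them and a bounded remainder. Subadditivity completes the proof. ∎

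We next attach several long strands to a bounded structure. For a large even R, define the *ports* z_i = Re_1 + iRe_2.

**Lemma 4.** *Fix J and a sufficiently large R. Let n_1, …, n_J ≤ N be sufficiently large even numbers, with n_i ≤ 3n_j for i < j. Consider J-tuples of disjoint self-avoiding walks in x_1 ≥ R, the j-th of which joins z_{2j−1} to z_{2j} in n_j steps. There are at least μ^{Σn_j} exp(−C log⁶N) of them, where C = C(d, J, R).*

*Proof.* Call a family of m-step bridges *rich* if its members have a common end point and number at least μ^m exp(−C log⁴N). By Lemma 3 and the pigeonhole principle, every m ≤ N has a rich family 𝓑_m whose members have a common size δ_m. With A a large constant, put

$$m_j=\Big\lceil\frac{\min_{i\ge j}n_i}{A\log^2N}\Big\rceil,\qquad D_j=\max_{m\le m_j}\delta_m,\qquad\Lambda_j=RD_j.$$

These numbers are nondecreasing in j.

Apply Lemma 1(c) to the family that attains D_j, and keep the most frequent record and block end point. Each of the other bridges produced has at most μ^ℓ possible values, where ℓ is its length. For every s ≤ D_j, we therefore obtain a rich family of s-blocks of length at most m_j + 1. The wires of the j-th walk are built from these families. If D_j < 16, they are straight segments.

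*The route.* For i = 2j − 1 and i = 2j, start at z_i and follow the ray x_2 = ix_1 by a staircase until x_1 = Λ_j. Each stair consists of a horizontal and a vertical wire, and increases x_1 by a factor 1 + 1/(100J²), up to rounding and truncation at Λ_j. Use straight segments while x_1 ≤ 2R, so that the walk stays in x_1 ≥ R.

Continue in the direction e_1 with a wire of span Λ_j, then a *filler*, and then another wire of span Λ_j. A filler consists of mirror pairs from the families 𝓑_m with m ≤ m_j, and at most one extra step e_1. Use the same list of lengths in the two fillers, so that the two strands end at the same x_1. Join their ends by a vertical wire of span Λ_j.

*Disjointness.* Strand i stays at vertical distance less than min(x_1, Λ_j)/3 from the graph

$$x_2=i\min(x_1,\Lambda_j).$$

These neighbourhoods are disjoint, because Λ_j is nondecreasing. The closing wire lies between the two graphs of its own walk. Within a strand, the filler is separated from all other parts by x_1, and the wires before it and after it follow monotone paths. The walks are therefore self-avoiding and disjoint.

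*Lengths.* The j-th walk has O(log N) wires of span O(D_j). They contain O(log²N) blocks, with a constant independent of A. If D_j ≥ 16, then m_j ≤ 2n_j/(A log²N), so the wires have total length at most n_j/2 for large A. If D_j < 16, their total length is bounded.

The remaining length is even, because R and n_j are even. The two fillers supply it exactly, using O(1 + n_j/m_j) = O(log²N) mirror pairs.

In all, we make O(log²N) independent choices from rich families and add O(log N) fixed steps. Different choices give different walks, which proves the bound. ∎

*Proof of Theorem 2.* The case k = 0 follows from c_N ≥ μ^N, and bounded N is absorbed in C. The stickers divide the chain into k + 1 *strands*, including the two tails.

It suffices to build a bounded *skeleton*. This is a part of a conformation that contains all the stickers, has energy E, and lies in x_1 < R except at the ports. Its missing parts must be walks as in Lemma 4. Each tuple from that lemma then completes it to a different conformation of energy E.

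*Class (B).* Each sticker has at most two contacts, so −E ≤ k. Write −E = 4p + q with 0 ≤ q ≤ 3. Place the first 4p stickers, in order, around p unit squares. If stickers remain, place the next q + 1 in a row and leave the others isolated.

Join consecutive stickers of a cluster by three-step U-turns. Around a square, these occupy three sides, and the chain enters and leaves by the lower side. Along a row, they alternate above and below. Put the clusters far apart on a horizontal line, with consecutive stickers on opposite sublattices, and connect them from left to right.

A hairpin can now be pulled out of every strand into the unbounded face. The hairpins can be spread apart and led to the ports in their planar order. The inner strands have the correct parity, and the tails are adjusted by one step if necessary. Every missing length is a − O(1) or 2a − O(1), so Lemma 4 applies.

*Class (A).* Take any conformation of energy E. Suppose for the moment that each strand has length either at most L or more than φ(L), where φ is a sufficiently fast growing function specified below.

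Mark the stickers and the short strands. Start with one box for each marked site. Whenever two boxes meet or are adjacent, replace them by their bounding box. In each direction, the total of the side lengths, counted in sites, never increases. The final boxes are thus bounded in terms of k and L. Each contact and each short strand lies in a single box.

Of each long strand, keep only the stubs running from its stickers to their first exits from the boxes. Translate the boxes by even vectors to widely separated points on the main diagonal. Prolong each stub in the direction of its last step. These rays are disjoint and miss the other boxes, because a ray keeps d − 1 coordinates in the range of its own box, and 2(d − 1) > d.

A bundle of parallel rays can be spread as widely as desired. To dilate one transverse coordinate, shift its layers sideways one after another, outermost first. On a large scale, the figure is now a finite union of segments with distinct free tips.

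For d ≥ 3, such a union does not disconnect a half-space. The tips can therefore be joined to any prescribed ports by disjoint polygonal curves. When the scale is large enough, disjoint lattice paths follow these curves.

Assign the pairs of ports in order of increasing strand length. Even translations preserve parity, so the missing length of an inner strand is even. A tail ends at its second port, or one step beyond it in the direction −e_1, as parity requires.

For given k and L, there are only finitely many box contents and port orders. Thus R and the skeleton length are bounded in terms of d, k and L. Choose φ(L) > L so large that the stubs exist and are disjoint, and that each missing length is at least half its strand and large enough for Lemma 4.

Finally, put L_0 = 1 and L_{i+1} = φ(L_i). One of the first k + 2 intervals (L_i, L_{i+1}] contains no strand length. The supposition therefore holds with L bounded in terms of d and k. ∎

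Finally, we show that class (A) cannot be extended to the plane. For m ≥ 2 and n = m², consider the square-lattice sequence

$$P^n\,H\,P^2\,H\,P^{4m+5}\,H\,P^2\,H\,P^n.\tag{9}$$

**Theorem 3.** *Consider a reversible chain on conformations of (9) with V ≤ V_max = o(N). Suppose that its weights depend only on (E, V), and that each conformation has e^{o(N)} possible successors. If the self-avoiding ground states have equilibrium probability p, then*

$$\tau\ge p(1-p)\,(\mu/2)^{N/2-o(N)}.\tag{10}$$

Since μ ≥ 1 + √2, the bound is exponential whenever the histogram is flat. It covers the ensemble of Ref. [2]. With V_max = 0, it also covers multicanonical and converged Wang–Landau weights, with pivot, pull or rebridging moves.

*Proof.* Call the stickers H₁, …, H₄. By parity, the only possible contacts join {H₁, H₄} to {H₂, H₃}. Thus E ≥ −4.

This value is attained. Put H₁, H₂, H₃, H₄ at (0,0), (1,0), (0,1), (1,1), with U-turns below and above. Route the middle strand through

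$$(2,0),\quad(2,-m),\quad(-m-1,-m),\quad(-m-1,1).$$

Let the first tail snake through [−m, −1] × [−m + 1, 0], and let the second run to the right.

Let G be the set of self-avoiding ground states. In each of them the stickers form a unit square, with H₂ and H₃ on a diagonal. This diagonal and the middle strand form a closed curve that separates H₁ from H₄. One tail is therefore enclosed. The curve has ℓ¹ length 4m + 8, so its bounding rectangle has at most (m + 1)² interior sites.

The enclosed tail misses at most 2m + 1 of these sites. There are e^{o(n)} choices for the vacancies, the end of that tail, and the part of the chain from H₁ to H₄. These choices fix the number of bonds of that tail at every site. Scanning row by row leaves at most two choices per site. Counting the other tail by c_n, we obtain

$$|G|\le(2\mu)^{n+o(n)}.$$

Every other class (E, V) has at least μ^{2n−o(n)} members. Indeed, it contains a central part of length o(n) from which the tails continue as arbitrary bridges to the left and to the right:

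- For E = 0, −1, −2, take a straight chain with zero, one or two U-turns.
- For E = −3, put H₁, H₂, H₄, H₃ at (0,0), (1,0), (2,0), (3,0). Put the first U-turn below and the second above. Route the middle strand through (1, 2m + 1), (4, 2m + 1), (4,0). The second tail leaves along x_2 = −1.
- For E = −4 and V = 1, use the ground state above, but let the first tail run straight to the left through the wall.

Each back-and-forth spike inserted in a straight part of a tail raises V by one, which gives the remaining classes.

A conformation outside G thus has probability at most μ^{−2n+o(n)}. By reversibility, the flux out of G is at most |G|μ^{−2n+o(n)}. The indicator of G has variance p(1 − p), and the variational formula for τ gives (10). ∎

The same proof applies to the ensemble (3), in which each overlapping conformation has probability at most 1/c_N.

In summary, counting disjoint loops gives a self-overlap ensemble whose relaxation under single-bead moves can be bounded. Together with the entropy estimate (5), it yields the thermodynamics of sticker polymers at all temperatures, at a proven cost asymptotically below the separator bound in every dimension d ≥ 2. The estimate (5) does not depend on the dynamics, and it can also be combined with other samplers, such as that of Ref. [7].

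These results are asymptotic at fixed k, and the constants are large. They do not imply a faster simulation of the 56-monomer chain. The cost is proved to be quasi-polynomial only for d ≥ 5. For d = 2, 3, 4, the same conclusion would follow from (6) and any quasi-polynomial bound on c_n/μ^n, in particular from the conjectured power law.

**References**

[1] N. Madras and A. D. Sokal, J. Stat. Phys. **47**, 573 (1987).

[2] Y. Iba, G. Chikenji and M. Kikuchi, J. Phys. Soc. Jpn. **67**, 3327 (1998); cond-mat/9807237.

[3] G. Chikenji, M. Kikuchi and Y. Iba, Phys. Rev. Lett. **83**, 1886 (1999).

[4] M. Bachmann and W. Janke, J. Chem. Phys. **120**, 6779 (2004).

[5] T. Wüst and D. P. Landau, J. Chem. Phys. **137**, 064903 (2012).

[6] B. Fu and W. Wang, SIAM J. Comput. **37**, 1014 (2007).

[7] D. Randall and A. Sinclair, J. Math. Phys. **41**, 1570 (2000).

[8] C. E. Soteros, J. Math. Chem. **14**, 91 (1993).

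[9] B. Duplantier, J. Stat. Phys. **54**, 581 (1989).

[10] Z. Lu, *Counting and displacement of square-lattice self-avoiding walks*, arXiv:2612.12470, Theorem A.

[11] A. Sinclair, Combin. Probab. Comput. **1**, 351 (1992); P. Diaconis and D. Stroock, Ann. Appl. Probab. **1**, 36 (1991).

[12] H. Kesten, J. Math. Phys. **5**, 1128 (1964).

[13] T. Hara and G. Slade, Commun. Math. Phys. **147**, 101 (1992).

[14] J. M. Hammersley and D. J. A. Welsh, Quart. J. Math. **13**, 108 (1962). See also N. Madras and G. Slade, *The Self-Avoiding Walk* (Birkhäuser, 1993), Chap. 3, which contains the classical device of pairing bridges with a common end point.
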